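\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{statement}{Statement 1}
\newtheorem*{claim}{Claim}

\newcommand{\an}{\mathrm{an}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sm}{\smallsetminus}

\title[Compatible deformations over the whole base]{Compatible deformations over the whole base in non-Archimedean geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Welliaveetil showed that, over a dense open subset of the base, a morphism of quasi-projective varieties admits compatible deformation retractions of the Berkovich analytifications onto finite simplicial complexes. He asked whether this holds over the whole base when the morphism is flat. We show that the answer is negative over every ground field. We then prove that it does hold over the whole base for every proper morphism, flat or not, over a class of fields which includes $\mathbb{C}_p$ and all fields of residue characteristic zero. Some condition on the field is necessary.
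\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The analytic spaces of Berkovich \cite{Ber90} are locally compact and locally path connected, so it is natural to ask for their homotopy types. Berkovich \cite{Ber99} determined these for spaces with a polystable model. Hrushovski and Loeser \cite{HL} then proved, using model theory, that the analytification of any quasi-projective variety retracts onto a finite simplicial complex. Their retraction depends on many choices, and Welliaveetil \cite{W} asked whether these can be made compatibly with a morphism.

Throughout, $K$ is an algebraically closed field, complete for a non-trivial non-Archimedean absolute value. Varieties are reduced, separated and of finite type over $K$. We put $I=[0,1]$. A deformation retraction fixes its image at all times. The question of \cite{W} is whether the following holds.

\begin{statement}
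If $\phi\colon V'\to V$ is a flat surjective morphism of quasi-projective varieties, then there are deformation retractions $H'$ of $V'^{\an}$ and $H$ of $V^{\an}$, onto subspaces homeomorphic to finite simplicial complexes, such that $\phi^{\an}\circ H'_t=H_t\circ\phi^{\an}$ for all $t\in I$.
\end{statement}

Such retractions are called \emph{compatible}. The main theorem of that paper, \cite[Theorem 1.1]{W}, constructs them for a dominant morphism after $V$ has been replaced by a dense open subset. We study what happens over all of $V$.

\subsection{Compatible deformations exist for proper morphisms}

\begin{thm}\label{A}
Assume that $K$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] The residue characteristic of $K$ is zero.
\item[(b)] $K$ is the completed algebraic closure of a subfield $K_0(z_\alpha)_{\alpha}$, where $K_0$ is second countable and the $z_\alpha$ form a possibly empty family of units whose residues are algebraically independent over the residue field of $K_0$.
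\end{enumerate}
Let $\phi\colon V'\to V$ be any proper morphism of quasi-projective varieties. Then $V'^{\an}$ and $V^{\an}$ admit compatible deformation retractions onto compact subspaces homeomorphic to finite simplicial complexes. They can be chosen to preserve finitely many given closed subvarieties of $V'$ and $V$.
\end{thm}

The base is neither shrunk nor modified, and nothing is assumed about flatness, dimensions or singularities. Condition (b) holds for $\mathbb{C}_p$. More generally it holds for the completed algebraic closure of any complete discretely valued field with perfect residue field: take for the $z_\alpha$ multiplicative representatives of a transcendence basis.

\subsubsection{Sketch of the proof of Theorem \ref{A}}
Suppose first that $K$ is second countable. We find a fixed dense open $U\subset V$ over which arbitrarily small compatible homotopies carry every point to a Zariski generic point. Generic points can be moved into a skeleton by compatible homotopies which are again as small as we please. Inside a skeleton, real semi-algebraic geometry lets us push points near $Z=V\sm U$ into $Z$. We use finer and finer skeleta as we approach $Z$, so that the resulting deformation extends by the identity over $Z$. Induction on the dimension retracts the base onto a skeleton, and we then retract the fibres. The remaining fields are reached by a functorial retraction of $X_K^{\an}$ onto $X_{K_0}^{\an}$.

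\subsection{When the morphism is flat}
Properness cannot be replaced by flatness.

\begin{thm}\label{B}
Statement 1 is false over every $K$. More precisely, there are a flat projective morphism $X\to\PP^2$ of relative dimension one and an open subvariety $V'\subset X$, with non-empty connected fibres, which have the following property. Let $H$ be a homotopy of $\PP^{2,\an}$ which starts at the identity and ends in a subspace homeomorphic to a finite simplicial complex. Then $H$ does not lift to a homotopy of $V'^{\an}$ starting at the identity. If $H$ is Zariski generalizing, it has no such lift to $X^{\an}$ either.
\end{thm}

Here \emph{Zariski generalizing} means that Zariski open sets are preserved. The retractions of \cite{W} have this property, and the last assertion shows that it cannot be added to Theorem \ref{A}. Nor can the hypothesis on $K$ be removed.

\begin{thm}\label{C}
Suppose that $K$ is spherically complete, with uncountable residue field of characteristic $p>0$. Then Statement 1 fails for a flat surjective morphism from a projective variety to $\PP^3$.
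\end{thm}

Thus, among spherically complete fields with uncountable residue field, the conclusion of Theorem \ref{A} holds exactly in residue characteristic zero. Some fields are covered by neither theorem, for instance the spherical completion of $\mathbb{C}_p$. For these we leave the proper case open. We do not treat the group actions allowed in \cite{W}.

\subsection{Related work}
Statement 1 is proved in \cite[Corollary 1.4]{W} for families of curves over a smooth curve, so Theorem \ref{B} shows that this result stops at surfaces. Certain $\PP^1$-bundles are also treated in \cite{W}, and polystable fibrations in \cite{Ber99}. The induction in \S\ref{s:generic} follows the scheme of \cite[Chapter 11]{HL} and \cite[\S5]{W}. What we add is that the lifts can be made arbitrarily small over a fixed open set. Lifting along a cylindrical decomposition, as in \S\ref{s:real}, is classical \cite{BCR}, and modifying the base to improve a real map is an idea found in \cite{Tei}. Descent to a second countable field was used by Poineau \cite{Poi}.

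\section{Hrushovski--Loeser spaces}\label{s:HL}

\emph{In Sections \ref{s:HL}--\ref{s:proof}, the field $K$ is second countable.} Hence $|K^\times|$ is countable, and analytifications are locally compact and metrizable. We fix metrics on them. We write $\phi$ for $\phi^{\an}$.

\subsection{Homotopies}
A \emph{homotopy} of a subset $B$ of a space $M$ is a continuous map $h\colon I\times B\to M$ such that $h_0$ is the inclusion. Its \emph{tracks} are the paths $t\mapsto h_t(b)$. It \emph{respects} a function if that function is constant on tracks. It \emph{preserves} a set if tracks starting there stay there. It is \emph{stationary} on a set if these tracks are constant, and \emph{$\epsilon$-small} if all tracks have diameter at most $\epsilon$.

Definable means $K$-definable in the theory ACVF. We write the value group $\Gamma$ multiplicatively and put $\Gamma_0=\Gamma\cup\{0\}$. A definable function $Y\to\Gamma_0$ induces a real function on $Y^{\an}$. If $Y$ is affine, quantifier elimination shows that it factors through finitely many functions $|f|$ with $f\in\OO(Y)$. So does the map $y\mapsto E_y$ for a definable set $E\subset Y\times\Gamma_0^n$.

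If $Y$ is projective, continuous definable functions separate the points of the compact space $Y^{\an}$. So any homotopy respecting a suitable finite family of them is $\epsilon$-small. For a closed subvariety $Z\subset Y$ we fix a continuous definable function $\rho_Z$ with zero set $Z^{\an}$, for instance the maximum of the normalized absolute values of homogeneous equations of $Z$.

A \emph{universal homotopy} of $Y$ is a family of homotopies $h^T$ of the spaces $(T\times Y)^{\an}$, for $T$ affine of finite type, which commute with the projection to $T^{\an}$ and with morphisms $T_1\to T_2$. A definable homotopy of the space $\widehat Y$ of stably dominated types induces one, by taking the product with the identity of $T$ \cite[Remark 9.8.4, \S14.1]{HL}. We identify the real points of its generalized interval with $I$.

\subsection{The results of Hrushovski and Loeser}
Let $Y^\#\subset\widehat Y$ be the ind-definable set of strongly stably dominated types \cite[Chapter 8]{HL}. A \emph{skeleton} of $Y^{\an}$ is the subset induced by a definable $\Gamma$-internal subset of $Y^\#$.

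\begin{thm}[{\cite[Theorems 11.1.1 and 14.2.1]{HL}}]\label{HL1}
Let $Y$ be a quasi-projective variety with an action of a finite group, and let finitely many definable functions on $Y$ be given. There is an equivariant, Zariski generalizing, definable deformation retraction of $\widehat Y$ which respects these functions. It induces a deformation retraction of $Y^{\an}$ onto a skeleton, which is definably homeomorphic to the set of real points of a definable subset of some $\Gamma_0^n$.
\end{thm}

In multiplicative coordinates this last set is real semi-algebraic.

A \emph{cover} of a normal integral variety $S$ is its normalization $S'$ in a finite normal extension of $K(S)$. If $G$ is the automorphism group of the extension, then $(T\times S')^{\an}/G=(T\times S)^{\an}$.

\begin{thm}[{\cite[\S11.3 and Theorem 6.4.2]{HL}}]\label{HL2}
Let $S$ be normal, affine and integral. Let $Y$ be a cover of $S\times\A^1$ with group $G$, and let $\F\subset\OO(Y)$ be finite. There are a dense principal open $S_0\subset S$ and a $G$-equivariant definable homotopy $R\colon I\times Y_{S_0}\to\widehat{Y_{S_0}/S_0}$ along the fibres, respecting $|f|$ for $f\in\F$, with relatively $\Gamma$-internal image. There are moreover a cover $S'\to S$ and finitely many regular functions on $Y\times_SS'$ whose absolute values separate the points of this image in each fibre over $S'\times_SS_0$.
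\end{thm}

The first part is also a case of \cite[Proposition 5.2]{W}. The second part persists when the cover or the set of functions is enlarged.

\subsection{Skeleta}
Since $Y^\#$ is ind-definable and functorial, finite unions of skeleta are skeleta. So are their images under morphisms and their intersections with subvarieties.

For $r\in\R_{>0}^d$ let $\eta_r\in\Gm^{d,\an}$ be the monomial point with radii $r$. If $W\subset Y$ is an irreducible locally closed subvariety of dimension $d$ and $f\colon W\to\Gm^d$ is dominant, let $\Sigma(W,f)$ be the preimage of the set of monomial points. Its points lie over the generic point of $W$.

Every skeleton is contained in a finite union of sets $\Sigma(W,f)$. For skeleta consisting of Zariski generic points of an irreducible variety, this is a theorem of Ducros, Hrushovski, Loeser and Ye \cite[\S1.3 and \S4]{DHLY}. In general, each type in the $\Gamma$-internal set is defined over $K$ and parameters from $\Gamma$, so its Zariski closure is defined over $K$. The dimension of this closure is a definable function on definable subsets of $Y^\#$ \cite[\S8.2]{HL}. By compactness only finitely many closures occur, and we apply the theorem to each.

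\begin{lem}\label{rigid}
Let $\phi\colon X\to V$ be a morphism and $P\subset V^{\an}$ a skeleton. There are finitely many definable functions on $X$ such that, if a homotopy $h$ of an open subset of $X^{\an}$ respects them, then $\phi(h_t(x))=\phi(x)$ whenever $\phi(x)\in P$.
\end{lem}

\begin{proof}
It suffices to treat a set $\Sigma(W,f)$. Shrink $W$ so that $f$ is quasi-finite and $\psi=f\phi\colon X_W\to\Gm^d$ is flat. The analytification of a flat morphism is open \cite[Theorem 9.2.3]{Duc}. Take the characteristic function of $X_W$ and the absolute values of the coordinates of $\psi$.

If $r_1,\dots,r_d$ are multiplicatively independent modulo $|K^\times|$, then $\eta_r$ is the only point whose coordinates have absolute values $r$. So $\psi h_t=\psi$ on $\psi^{-1}(\eta_r)$. Such $r$ are dense because $|K^\times|$ is countable. By openness of $\psi$ and continuity, the equality holds on $\psi^{-1}(\eta_r)$ for all $r$. As $f$ has finite fibres, $\phi$ is constant on these tracks.
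\end{proof}

Taking $\phi=\mathrm{id}$, we can force a homotopy to be stationary on a given skeleton. In particular a skeleton of a projective variety lies in the image of a retraction as in Theorem \ref{HL1}. It is therefore a semi-algebraic set, and its closure is a compact skeleton. Morphisms induce semi-algebraic maps between skeleta.

\section{Required tools}

\subsection{Deformations relative to a map}
Let $f\colon X\to Y$ be a continuous map of metric spaces, and let finitely many closed subsets of $X$ be \emph{marked}. A \emph{deformation} of $A\subset Y$ is a homotopy $h$ of $A$ together with a homotopy $h'$ of $f^{-1}(A)$ which preserves the marked sets and satisfies $fh'_t=h_tf$. It is $\epsilon$-small if both homotopies are.

A closed set $Q\subset Y$ is an \emph{$f$-NDR} if some neighbourhood of $Q$ has a deformation which ends in $Q$ and is stationary on $Q$ and on $f^{-1}(Q)$. It is an \emph{$f$-retract} if the neighbourhood can be taken to be $Y$. We use these terms also for subspaces of $Y$, with their full preimages. The following properties are immediate.
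\begin{enumerate}
\item[(N1)] Both notions are transitive.
\item[(N2)] If $Y_1,Y_2$ are closed and $Q\supset Y_1\cap Y_2$ is an $f$-NDR in $Y_1$, then $Q\cup Y_2$ is an $f$-NDR in $Y_1\cup Y_2$.
\item[(N3)] If $Q$ is an $f$-NDR and $\partial\subset Q$ is closed, then $Q\sm\partial$ is an $f$-NDR in $Y\sm\partial$. (Keep the points whose tracks avoid $\partial$.)
\end{enumerate}

\begin{lem}\label{criterion}
Let $Q$ be an $f$-NDR, and let $(h',h)$ be a deformation of $Y\sm Q$ ending in $Q$. Suppose that whenever $y_n\in Y\sm Q$ converges to a point of $Q$, every sequence $h(t_n,y_n)$ has a cluster point in $Q$. Then $Q$ is an $f$-retract.
\end{lem}

\begin{proof}
Let $\N$ be an open neighbourhood as in the definition. The set of points whose tracks under $h$ are not contained in $\N$ has closure disjoint from $Q$. Choose a continuous $u\colon Y\to I$ equal to $1$ on this set and to $0$ near $Q$. Run $(h',h)$ over each $y$ up to time $u(y)$. This ends in $\N$, and we continue with the deformation of $\N$.
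\end{proof}

\begin{lem}\label{light}
Let $\pi\colon M\to M_0$ be a proper map of locally compact metric spaces and $B$ a metric space. Let $h\colon I\times B\to M$ be a map such that $\pi h$, $h_0$ and all tracks are continuous. Let $b\in B$. Suppose that $\pi$ has finite fibres over $\pi h(I,b)$, and that $h(\cdot,b)$ is the only continuous lift of $\pi h(\cdot,b)$ starting at $h_0(b)$. Then $h$ is continuous at every point of $I\times\{b\}$.
\end{lem}

\begin{proof}
Let $(t_n,b_n)\to(t,b)$, and take limits along any non-principal ultrafilter. By properness $\ell(s)=\lim h(s,b_n)$ exists. Given $s$, choose small disjoint open neighbourhoods of the points over $\pi h(s,b)$. For some interval $J$ around $s$ and all large $n$, their union contains $h(J,b_n)$. This set is connected, so for almost all $n$ it lies in the neighbourhood of $\ell(s)$. Hence $\ell$ is continuous, and $\ell=h(\cdot,b)$. Taking $s=t$ gives $\lim h(t_n,b_n)=h(t,b)$.
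\end{proof}

\subsection{Semi-algebraic maps}\label{s:real}
Here $f\colon X\to Y$ is a continuous semi-algebraic map of compact real semi-algebraic sets, and the marked sets are semi-algebraic.

\begin{prop}\label{realNDR}
Every closed semi-algebraic $Q\subset Y$ is an $f$-NDR.
\end{prop}

\begin{proof}
Let $c\colon Y\to\R^M$ be a bounded semi-algebraic map, not necessarily continuous, and let $O\subset Y$ be an open semi-algebraic set on which $c$ is continuous. Let $\overline O$ be the closure of the graph of $c_{|O}$. It is compact, and $\partial O=\overline O\sm O$ is the preimage of $Y\sm O$. A triangulation provides a compact neighbourhood $\N$ of $\partial O$ and a deformation retraction $h$ of $\N$ onto $\partial O$ with $h_t(\N\cap O)\subset O$ for $t<1$.

\begin{claim}
Let $B\subset\R^n$ be compact and semi-algebraic, and let $\mathcal S$ be a finite family of semi-algebraic subsets of $Y\times B$. There is a map $c$ such that every $h$ as above lifts to a homotopy of $\N\times B$, stationary over $\partial O$, for which membership in each $S\in\mathcal S$ is constant along tracks for $t<1$.
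\end{claim}

For $n=0$, let $c$ consist of the characteristic functions of the members of $\mathcal S$. For $n>0$, add $Y\times B$ to $\mathcal S$, and describe its members by sign conditions on finitely many polynomials in $(o,y)\in Y\times\R^n$. Let $c_n(o)\in\R[y]$ be the product of those which are not identically zero at $o$, scaled to have norm one. Its degree is at most some $e$. Make the change of coordinates $y_j\mapsto y_j+y_n^{(e+1)^j}$ for $j<n$. Every non-zero polynomial of degree at most $e$ then has a non-zero constant leading coefficient in $y_n$. After a translation, $B\subset B_1\times[0,L]$ for a box $B_1$.

Regard such a polynomial as a binary form of fixed degree $E$ in $y_n$. Let
\[0=\xi_0\le\xi_1\le\dots\le\xi_E\le\xi_{E+1}=L\]
consist of $0$, $L$ and the numbers $\min(|a|,L)$, where $a$ runs over its roots in $\PP^1(\mathbb C)$. The $\xi_i$ are continuous semi-algebraic functions of the non-zero polynomial and of $y_1,\dots,y_{n-1}$. Through $c_n$ they become semi-algebraic functions of $z\in Y\times B_1$, and membership in each $S$ is constant on $\{z\}\times(\xi_i(z),\xi_{i+1}(z))$. Apply the induction hypothesis to the sets
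\[\{\xi_i=\xi_{i+1}\},\qquad\{z:(z,\xi_i)\in S\},\qquad\{z:(z,\tfrac12(\xi_i+\xi_{i+1}))\in S\},\]
and append $c_n$ to the resulting map $c$. The $\xi_i$ are now continuous on $\overline O\times B_1$. Lift the track $z_t$ by sending
\[\bigl(z,(1-s)\xi_i(z)+s\xi_{i+1}(z)\bigr)\quad\text{to}\quad\bigl(z_t,(1-s)\xi_i(z_t)+s\xi_{i+1}(z_t)\bigr),\qquad s\in I.\]
This is well defined, since equalities $\xi_i=\xi_{i+1}$ persist for $t<1$ and hence for $t=1$. It is continuous, since the parametrization by $(z,i,s)$ is a quotient map. It has the required properties, and it preserves the closed set $\N\times B$. This proves the claim.

Embed $X$ in some $Y\times B$ by its graph, and let $\mathcal S$ consist of $X$ and the marked sets. Choose $O$ open and dense in $Y\sm Q$ with $c_{|O}$ continuous. The members of $\mathcal S$ are closed, so they are preserved at $t=1$ as well. Both homotopies are stationary over $\partial O$, so they descend along the proper surjection $\overline O\sqcup(Y\sm O)\to Y$. Thus $Y\sm O$ is an $f$-NDR. We conclude by (N1) and induction on $\dim(Y\sm Q)$.
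\end{proof}

\begin{cor}\label{core}
If $\partial\subset Y$ is closed and semi-algebraic, then $Y\sm\partial$ has a compact semi-algebraic $f$-retract.
\end{cor}

\begin{proof}
By triangulation and Hardt's theorem \cite[Theorems 9.2.1 and 9.3.2]{BCR}, we may assume that $\partial$ is a full subcomplex of $Y$ and that $f$, with its marked sets, is trivial over each open simplex. Let $\lambda$ be the sum of the barycentric coordinates at the vertices outside $\partial$. Let $h$ be the linear homotopy of $Y\sm\partial=\{\lambda>0\}$ which raises $\lambda$ to $\max(\lambda,1/2)$. It preserves open simplices.

Let $Y_j$ be the union of $\{\lambda\ge1/2\}$ and the open simplices of dimension at most $j$ outside $\partial$. By Proposition \ref{realNDR} and (N3), $Y_{j-1}$ is an $f$-NDR in $Y_j$. The trivializations lift $h$ over $Y_j\sm Y_{j-1}$, so $Y_{j-1}$ is an $f$-retract of $Y_j$ by Lemma \ref{criterion}. Take $Y_{-1}$.
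\end{proof}

\subsection{The inflation homotopy}
Call a morphism \emph{almost \'etale} if it is a finite radicial surjection followed by an \'etale morphism. A cover is almost \'etale over a dense open set.

\begin{lem}\label{hensel}
Let $q\colon Y\to W$ be an almost \'etale morphism of affine $K$-schemes of finite type. Then $1\times q$ maps an open neighbourhood $\Omega$ of the diagonal in $(Y\times Y)^{\an}$ homeomorphically onto an open neighbourhood $\Omega_0$ of the graph in $(Y\times W)^{\an}$. This remains true for their preimages after taking the product with any $T$.
\end{lem}

\begin{proof}
The radicial part of $1\times q$ is a universal homeomorphism. The \'etale part has trivial residue extensions along the image of the diagonal, so it is a local isomorphism there \cite[Theorem 3.4.1]{Ber93}. A section of a local homeomorphism over a closed subset of a paracompact space extends to a neighbourhood. The extension is here an open immersion, which remains one after base change.
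\end{proof}

We may shrink $\Omega$ so that it is invariant under a finite group acting compatibly on $Y$ and $W$. Given finitely many $f\in\OO(Y)$ with open, possibly empty, zero locus, we may also assume that $|f(y_1)|=|f(y_2)|$ on $\Omega$. Indeed, $|f(y_1)-f(y_2)|<|f(y_1)|$ is an open condition.

Now let $W=U\times\A^m$, with the group acting trivially on $W$. For $x\in(T\times Y)^{\an}$ and $r\ge0$, let $\gamma_r(x)\in(T\times Y\times W)^{\an}$ be the point over $x$ given by the Gauss point of the polydisc of radius $r$ around $q(x)$ in the direction of $\A^m$. It depends continuously on $(r,x)$. If $r\colon Y^{\an}\to\R_{>0}$ is a small enough continuous invariant function, then $\gamma_{tr(x)}(x)$ lies over $\Omega_0$ for all $t\in I$. Lift it to $\Omega$ and forget the first copy of $Y$.

This defines an equivariant universal homotopy $J$ along the fibres over $U$, which respects the given $|f|$. It is the \emph{inflation} of \cite[\S10.3]{HL}. If $c\in\OO(U\times\A^m)$ vanishes identically on no fibre over $U$, then
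\begin{equation}\label{inflate}
c(J_t(x))\ne0\qquad\text{for all }t>0.
\end{equation}

\section{Generic deformations}\label{s:generic}

In the next proposition, it is essential that $U$ does not depend on $\epsilon$.

\begin{prop}\label{tower}
Let $U$ be smooth, affine and integral. Let $Y$ be a cover of $U\times\A^m$ with group $G$, and let $\F\subset\OO(Y)$ be finite. After shrinking $U$, there are an almost \'etale cover $U'\to U$ and a finite set $\mathcal G\subset\OO(U')^\times$ with the following property.

Let $k$ be an equivariant universal homotopy of $U'$ respecting $|g|$ for $g\in\mathcal G$, and let $\bar k$ be the induced universal homotopy of $U$. Let a finite group $\Pi$ act on an affine $T$, and put $M=(T\times Y)^{\an}$. For an invariant set $B\subset M$, call a homotopy of $B$ in $M$ a \emph{$\delta$-lift} if it is $\Pi\times G$-equivariant, respects $|f|$ for $f\in\F$, and covers $\bar k^T_{\theta(t)}$ for a continuous $\theta\colon I\to I$ with $\theta(0)=0$ and $\theta(1)=\delta$. Then:
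\begin{enumerate}
\item[(i)] $M$ has a $1$-lift;
\item[(ii)] if $B$ is compact and $\epsilon>0$, then $B$ has an $\epsilon$-small $\delta$-lift for some $\delta>0$.
\end{enumerate}
\end{prop}

We argue by induction on $m$. For $m=0$, shrink $U$, take $U'=Y$ and $\mathcal G=\F\sm\{0\}$, and use $k^T_{\delta t}$. Suppose now that $m>0$. All choices below survive further shrinking of $U$.

\subsection{The initial set-up}
Choose $\Delta\in\OO(U)[y_1,\dots,y_m]$ of positive degree such that, over $\{\Delta\ne0\}$, the cover is almost \'etale and the non-zero members of $\F$ are invertible. After a linear change of coordinates and a shrinking of $U$, we may assume that $\Delta$ is monic in $y_m$. Add $\Delta$ to $\F$, and put $S=U\times\A^{m-1}$.

Apply Theorem \ref{HL2} to obtain $S_0$, $R$ and a cover $S'$ with group $G'$. Put $Y'=Y\times_SS'$ and $S_0'=S_0\times_SS'$, and pull $R$ back to $Y'$. Each component of $\{\Delta=0\}\subset Y$ is finite and surjective over $S$. So, after enlarging $S'$, the zero locus of $\Delta$ in $Y'$ is a union of sections $\sigma_i\colon S'\to Y'$. Enlarge the set of separating functions so that it contains $\F$ and is stable under $G\times G'$. Let $\kappa$ be the tuple of their absolute values, and put $\kappa_1=\kappa\circ R_1$. This is a definable function.

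Choose a finite set $\F_1\subset\OO(S')$ such that the values $|g(s)|$ for $g\in\F_1$ determine:
\begin{itemize}
\item whether $s\in S'_0$ and, if so, the set $\kappa_1(Y'_s)$;
\item which of the points $\sigma_i(s)$ coincide, and the values $|f(\sigma_i(s))|$ for $f\in\F$.
\end{itemize}
Choose also a finite set $\F_2\subset\OO(Y')$ whose absolute values determine $\kappa_1$. There is a non-zero multiple $c\in\OO(U\times\A^m)$ of $\Delta$ such that $Y'_c=\{c\ne0\}\subset Y'$ lies over $S_0$ and each member of $\F_2$ has open zero locus in $Y'_c$. Shrink $U$ so that $c$ vanishes identically on no fibre. Finally, let $U'$ and $\mathcal G$ be given by the induction hypothesis for $(S',\F_1)$.

Now fix $k$, $T$ and $\Pi$. Put $M'=(T\times Y')^{\an}$, so that $M=M'/G'$. Let $p\colon M'\to(T\times S')^{\an}$ be the projection. Since $\Delta$ is monic, the map $\pi=(p,|\Delta|)$ is proper, and its fibres are finite where $\Delta=0$.

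Let $\Sigma\subset M'$ be the image of $R_1$. Then $(p,\kappa)$ is injective on $\Sigma$. Indeed, two points with the same image under $(p,\kappa_1)$ can be represented over one valued field by points over the same point of $T\times S'_0$, and Theorem \ref{HL2} applies to these. Moreover $(p,\kappa)\circ R_1$ is proper over $S_0'$, because $|\Delta|$ is one of its coordinates. Hence $(p,\kappa)$ is a homeomorphism of $\Sigma$ onto its image. The fibre of this image over $b\in(T\times S_0')^{\an}$ depends only on the $|g(b)|$ for $g\in\F_1$.

\subsection{Proof of (i)}
We concatenate three homotopies.

\emph{Step 1.} Apply the inflation $J$ on $\{\Delta\ne0\}\subset M$, with radius function $r\le|\Delta|$ and respecting $|f|$ for $f\in\F$. Leave $\{\Delta=0\}$ fixed. This is continuous by Lemma \ref{light}, applied to the finite map $M\to(T\times U\times\A^m)^{\an}$. By \eqref{inflate}, at each positive time the image lies in $\{\Delta=0\}\cup\{c\ne0\}$. Let $M'_1\subset M'$ be the preimage of this set. The next two steps are $\Pi\times G\times G'$-equivariant families of maps on $M_1'$, so they descend to $M$.

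\emph{Step 2.} Apply $R$ on $\{c\ne0\}$ and leave $\{\Delta=0\}$ fixed. This is continuous on $M_1'$ by Lemma \ref{light}, applied to $\pi$.

\emph{Step 3.} Apply the induction hypothesis with the parameter space $T_1=T\times Y'$ and the group $\Pi\times G\times G'$. This gives a lift $\ell$ on $(T_1\times S')^{\an}$. The graph of $Y'\to S'$ sends $x\in M'$ to a point $\tilde x$ of that space. Let $b_t(x)$ be the image of $\ell_t(\tilde x)$ in $(T\times S')^{\an}$. This path starts at $p(x)$, covers $\bar k^T_{\theta(t)}$, and respects $|g|$ for $g\in\F_1$.

If $c(x)\ne0$, let $N_t(x)$ be the unique point of $\Sigma$ over $b_t(x)$ at which $\kappa$ equals $\kappa_1(x)$. It depends continuously on $(t,x)$, and $N_0(x)=R_1(x)$. If $\Delta(x)=0$, write $x=\sigma_i(p(x))$ and put $N_t(x)=\sigma_i(b_t(x))$. The coincidences among the $\sigma_i$ are constant along $b_t(x)$, so this is the only continuous lift in $\{\Delta=0\}$ starting at $x$. By Lemma \ref{light}, $N$ is continuous on $I\times M'_1$. It is equivariant and respects $|f|$ for $f\in\F$. This proves (i).

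\subsection{Proof of (ii)}
By uniform continuity near compact sets, it suffices to make each step arbitrarily small, measured in $M$ or $M'$. Stop Step 1 at a small positive time. Let $B'\subset M_1'$ be the preimage of the resulting image of $B$. It is compact.

There is $\eta>0$ such that a path starting in $B'$ has diameter at most $\epsilon$ whenever it lies in $\{|\Delta|\le2\eta\}$ and its image under $p$ has diameter at most $\eta$. Otherwise a Hausdorff limit of such paths would be a connected set with more than one point in a finite fibre of $\pi$. Let $u\colon M'\to I$ be a continuous function of $|\Delta|$, equal to $1$ for $|\Delta|\le\eta$ and to $0$ for $|\Delta|\ge2\eta$. Run Step 2 only up to time $u(x)$. It is then $\epsilon$-small.

In Step 3, use a small lift $\ell$ on a compact invariant set containing the points $\tilde x$ for $x\in B'$. On $B'\cap\{|\Delta|\le\eta\}$ we use $N_t$ as before. This is $\epsilon$-small once $\ell$ is small enough.

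The set $B'\cap\{|\Delta|\ge\eta\}$ is compact and lies over $Y'_c$. On it we move while keeping the last coordinate fixed. Apply Lemma \ref{hensel} to $Y'_c\to S'\times\A^1$, with $\Omega$ invariant and $|f(y_1)|=|f(y_2)|$ on $\Omega$ for $f\in\F_2$. Consider the morphism
\[T\times Y'\times S'\to T\times Y'\times S'\times\A^1,\qquad(\tau,y,s)\mapsto(\tau,y,s,y_m(y)).\]
It sends $\tilde x$ into the graph. So it sends $\ell_t(\tilde x)$ into the preimage of $\Omega_0$ once $\ell$ is small enough. Lift this point to $\Omega$ and forget the first copy of $Y'$. We obtain a point $A_t(x)\in M'$ over $b_t(x)$.

The homotopy $A$ is equivariant, and it is as small as we wish when $\ell$ is. Since $\ell$ moves along the fibres over $T_1^{\an}$, the projection to the first copy of $Y'$ remains that of $x$. Hence $\kappa_1(A_t(x))=\kappa_1(x)$. For Step 3 on this set we use
\[(t,x)\mapsto R_{u(x)}(A_t(x)).\]
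This starts where Step 2 ends, and it is small by uniform continuity of $R$ near a compact set. If $|\Delta(x)|=\eta$, it is the point of $\Sigma$ over $b_t(x)$ at which $\kappa=\kappa_1(x)$, namely $N_t(x)$. So the two definitions glue. This completes the proof of Proposition \ref{tower}.\qed

\subsection{Projective morphisms}
Let $\phi\colon X\to V$ be a morphism of projective varieties which has a section, and mark finitely many closed subvarieties of $X$. Choose metrics for which $\phi$ is $1$-Lipschitz. Let $V^{\gen}\subset V^{\an}$ be the set of points lying over generic points of components of $V$.

\begin{cor}\label{generic}
Let $\Xi$ be a finite family of definable functions on $X$, and let $V_0\subset V$ be open. There is a dense open $U\subset V_0$ with the following properties. In both, the deformation stays over $U^{\an}$, respects $\Xi$ and preserves $V^{\gen}$.
\begin{enumerate}
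\item[(a)] For every $\epsilon>0$, every compact $C\subset U^{\an}$ has an $\epsilon$-small deformation ending in $V^{\gen}$.
\item[(b)] For every finite family of definable functions on $U$, there is a deformation $(h',h)$ of $U^{\an}$ such that $h$ respects them and is a deformation retraction onto a skeleton.
\end{enumerate}
\end{cor}

\begin{proof}
Treating components separately, assume that $U$ is integral, affine and \'etale over $\A^d$, and that $X_U$ is closed in $U\times\PP^n$. Put $Y=U\times\A^{n+1}$. Let $\F$ contain the coordinates, equations for the cones over $X_U$ and the marked sets, and functions determining the pullbacks of $\Xi$. Apply Proposition \ref{tower}, with $T$ a point.

The projection $\mathrm{pr}$ from the punctured cone to $X_U^{\an}$ has a continuous section $\sigma$, which picks in each fibre the Gauss point with $\max|y_i|=1$. A lift $h$ on the cone gives the lift $\mathrm{pr}\circ h_t\circ\sigma$ on $X_U^{\an}$. For (b), use (i) with $k$ given by Theorem \ref{HL1}. For (a), use (ii) with $B=\sigma(\phi^{-1}(C))$ and with $k$ the inflation for $U'\to\A^d$. By \eqref{inflate}, $\bar k_t$ takes values in $V^{\gen}$ for all $t>0$.
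\end{proof}

\section{Deformations over the whole base}\label{s:proof}

\subsection{Neighbourhood retractions}
We keep the setting of Corollary \ref{generic}.

\begin{prop}\label{NDR}
Let $Z\subset V$ be a closed subvariety and $P\subset V^{\an}$ a compact skeleton. Then $Q=Z^{\an}\cup P$ is a $\phi$-NDR.
\end{prop}

\begin{proof}
We use induction on $\dim(V\sm Z)$. Choose a dense open $U\subset V\sm Z$ which satisfies Corollary \ref{generic}(a) and has $P\cap U^{\an}\subset V^{\gen}$. By the induction hypothesis for $V\sm U$, together with (N1) and (N2), we may assume that $Z=V\sm U$. We may also assume that $Q\ne\emptyset$. Let $\lambda$ be the distance to $Q$.

\emph{Step 1. A sequence of skeleta.} Let $P'_0$ be the image of $P$ under a section of $\phi$. We construct compact skeleta $P_0'\subset P'_1\subset\cdots$ of $X^{\an}$, dense open sets $U_j\subset U$, and deformations $h^j$ of $U_j^{\an}$ such that:
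\begin{itemize}
\item $h^j$ is $2^{-j}$-small, respects $\rho_Z$ and preserves $V^{\gen}$;
\item on $X^{\an}_{U_j}$, it is stationary at the points of $P'_{j-1}$ and ends in $P'_j$.
\end{itemize}
Choose $\Xi$ containing $\rho_Z\phi$ and the characteristic functions of the marked sets, and large enough to force smallness and stationarity on $P'_{j-1}$ (Lemma \ref{rigid}). Corollary \ref{generic}(b) gives a deformation respecting $\Xi$ which moves $U_j^{\an}$ into a skeleton. By Theorem \ref{HL1} and Lemma \ref{rigid}, there is a deformation retraction of $X^{\an}$ which respects $\Xi$ and preserves each fibre over this skeleton. Apply it next, with the base at rest, and let $P'_j$ be its image.

Put $P_j=\phi(P'_j)$. Proposition \ref{realNDR}, applied to $P'_j\to P_j$, gives a deformation $n^j$ of a neighbourhood of $Q\cap P_j$ in $P_j$ which ends in $Q$ and is stationary over $Q$.

\emph{Step 2. Estimates.} Fix $j$. As $\lambda(x)\to0$, the maximum of $\lambda$ on the track of $x$ under $h^j$ tends to $0$. To see this, we may suppose that $x$ tends to a point $q\in Q$. If $q\in Z^{\an}$, use that $\rho_Z$ is respected. Otherwise $q\in P\cap U_j^{\an}$, and $h^j$ is stationary at $q$. Likewise, by compactness, $n^j$ is defined at the points of $P_j$ where $\lambda$ is small, and the diameters of its tracks in $P_j'$ tend to $0$ with $\lambda$.

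We can therefore choose a decreasing sequence $0<\delta_j\le2^{-j}$ with the following property for $j\ge2$. Start at a point of $X^{\an}$ over $U^{\an}\cap V^{\gen}$ with $\lambda\le2\delta_j$. Follow an initial part of $h^{j-1}$, all of $h^j$, an initial part of $n^j$, and all of $n^{j+1}$. Then the last two moves are defined and have diameter at most $2^{-j}$.

\emph{Step 3. Concatenation.} Put $\N=\{\lambda\le\delta_2\}$ and $C_j=\{\delta_{j+1}\le\lambda\le\delta_j\}$. For $j\ge2$ choose a continuous $u_j\colon\N\sm Q\to I$, equal to $1$ on $C_j$, with compact support in $\{\delta_{j+2}<\lambda<\delta_{j-1}\}$.

To apply a deformation \emph{with weight $u_j$} means to run it, from the current position, up to time $u_j(x)$, where $x$ is the initial point in the base. This keeps the two homotopies compatible. The supports are locally finite, so applying such moves successively for $j=2,3,\dots$ defines a deformation of $\N\sm Q$. We make three rounds of this kind.
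\begin{enumerate}
\item Apply, with weight $u_j$, a $(\delta_{j+1}/3)$-small deformation from Corollary \ref{generic}(a) of the current image of the support of $u_j$. Afterwards all base points lie in $U^{\an}\cap V^{\gen}$, hence in every $U_j^{\an}$. Those which started in $C_j$ have $\lambda\le2\delta_j$.
\item Apply $h^j$ with weight $u_j$. A point which started over $C_j$ undergoes part of $h^{j-1}$ and then all of $h^j$. It then lies in $P'_j$, where $h^{j+1}$ is stationary.
\item Apply $n^{j+1}$ with weight $u_j$. The same point undergoes part of $n^j$ and then all of $n^{j+1}$. It then lies over $Q$, where $n^{j+2}$ is stationary.
\end{enumerate}
The resulting deformation of $\N\sm Q$ ends in $Q$. Its tracks starting over $C_j$ have diameter at most $7\cdot2^{-j}$. It therefore extends continuously by the stationary homotopies on $Q$ and $\phi^{-1}(Q)$.
\end{proof}

\subsection{Proof of Theorem \ref{A} for second countable $K$}
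Since $\phi$ is proper, it extends to a morphism of projective varieties $\phi\colon X\to\overline V$ with $\phi^{-1}(V)=V'$. Add to $X$ a disjoint copy of $\overline V$, to be discarded at the end. This provides a section, and lets us mark the closures of the given subvarieties of both $V'$ and $V$. Put $\partial=\overline V\sm V$.

For a closed subvariety $Z\supset\partial$ and a compact skeleton $P\subset\overline V^{\an}$, write
\[Y(Z,P)=(Z^{\an}\cup P)\sm\partial^{\an}.\]
Suppose that $Z\ne\partial$. Apply Corollary \ref{generic} to $X_Z\to Z$, with $V_0=Z\sm\partial$, and put $Z_1=Z\sm U$. Choose the deformation in (b) so that $h$ respects $\rho_{Z_1}$ and $\rho_\partial$ and is stationary on $P\cap U^{\an}$. Its image $\Upsilon_U$ is closed in $U^{\an}$. Put $P_1=P\cup\overline{\Upsilon_U}$.

By Proposition \ref{NDR}, (N2) and (N3), the set $Q=Y(Z_1,P_1)$ is a $\phi$-NDR in $Y(Z,P)$. Its complement is $U^{\an}\sm\Upsilon_U$. Let a sequence in this complement converge to $q\in Q$. If $q\in\Upsilon_U$, its tracks converge to $q$. If $q\in Z_1^{\an}$, their cluster points in the compact space $Z^{\an}$ satisfy $\rho_{Z_1}=0$ and $\rho_\partial=\rho_\partial(q)>0$, so they lie in $Q$. By Lemma \ref{criterion}, $Y(Z_1,P_1)$ is a $\phi$-retract of $Y(Z,P)$.

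We have $\dim(Z_1\sm\partial)<\dim(Z\sm\partial)$. Starting from $Y(\overline V,\emptyset)=V^{\an}$, after finitely many steps we find a compact skeleton $P$ such that $P\sm\partial^{\an}$ is a $\phi$-retract of $V^{\an}$.

By Theorem \ref{HL1} and Lemma \ref{rigid}, there is a deformation retraction of $X^{\an}$ onto a skeleton which preserves the marked sets and each fibre over $P$. It retracts $\phi^{-1}(P)$, along the fibres, onto a compact semi-algebraic set $P'$. Apply it over $P\sm\partial^{\an}$. Finally, apply Corollary \ref{core} to $P'\to P$ and $P\cap\partial^{\an}$.

The concatenation of these three pairs of deformation retractions is a compatible pair of deformation retractions. Its images are compact semi-algebraic sets, hence homeomorphic to finite simplicial complexes.\qed

\section{When the field is not second countable}

Let $K$ satisfy (a) or (b) of Theorem \ref{A}. The data descend to a second countable, complete, algebraically closed, non-trivially valued subfield $K_0$. In case (b), we take it to be the field $K_0$ of the hypothesis, after adjoining countably many $z_\alpha$ and passing to the completed algebraic closure.

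We use the following facts \cite[Lemme 3.1, Corollaires 3.7 and 3.14]{Poi}. Tensor products of normed spaces preserve isometric embeddings. Over a complete algebraically closed field, the tensor product of two multiplicative seminorms is multiplicative and depends continuously on each factor separately. In particular, for a $K_0$-variety $X$, the projection $X_K^{\an}\to X^{\an}$ has a functorial continuous section $\sigma$.

For a field $K_0\subset F\subset K$, we write $a$ for $a\otimes1$ and $a'$ for $1\otimes a$ in $K\otimes_{K_0}F$. A \emph{path over $F$} is a family $(\nu_t)_{t\in I}$ of multiplicative seminorms on this ring, extending the absolute values of both factors, such that:
\begin{enumerate}
\item[(P1)] $\nu_0(a'-a)=0$ for $a\in F$, and $\nu_1$ is the tensor product norm;
\item[(P2)] for every finitely generated $K$-algebra $B$ and every $f\in B\otimes_{K_0}F$, the function $(t,x)\mapsto(x\otimes_K\nu_t)(f)$ is continuous on $I\times(\operatorname{Spec}B)^{\an}$.
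\end{enumerate}
Paths pass to increasing unions and, by uniform approximation, to completions.

\begin{lem}\label{finite}
If $F$ is complete, a path over $F$ extends to every finite extension of $F$ in $K$.
\end{lem}

\begin{proof}
We may assume that the extension $F'$ is normal. The compact space of seminorms under consideration for $F$ is the quotient of that for $F'$ by $\mathrm{Aut}(F'/F)$. Paths lift along quotients by finite groups \cite[Theorem II.6.2]{Bre}. Choose a lift starting at the seminorm prescribed by (P1). The tensor product norm is invariant, so it is the only point over $\nu_1$. This gives (P1).

The function in (P2) is separately continuous. As $f$ is integral over $B\otimes F$, it agrees at each point with one of finitely many continuous functions, namely the absolute values of the roots of a monic equation. Near $(t_0,x_0)$ it therefore takes values in small disjoint intervals around their values at that point. Continuity in $x$ at $t=t_0$, followed by continuity in $t$, keeps it in the correct interval.
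\end{proof}

\begin{prop}\label{path}
There is a path over $K$.
\end{prop}

\begin{proof}
In case (b), the Gauss seminorms of radius $t$ in the variables $z'_\alpha-z_\alpha$ form a path over $K_0(z_\alpha)_\alpha$. It extends to $K$ by Lemma \ref{finite} and Zorn's lemma.

In case (a), take a maximal pair $(F,\nu)$ subject to
\begin{equation}\label{tame}
\nu_t(a'-a)\le t|a|\qquad\text{for all }a\in F,\ t\in I.
\end{equation}
Then $F$ is complete. Suppose that it is not algebraically closed. As the residue characteristic is zero, $F$ has an unramified or totally ramified radical extension $F(b)$ of degree $n>1$, where $1,b,\dots,b^{n-1}$ is an orthogonal basis and the conjugates of $b$ are at mutual distance $|b|$. Extend the path by Lemma \ref{finite}. If $P$ is the minimal polynomial of $b$, then \eqref{tame} gives $\nu_t(P(b'))\le t|b|^n$. So for $t<1$ the element $b'$ is within $t|b|$ of exactly one conjugate of $b$. By continuity this conjugate is $b$. Orthogonality gives \eqref{tame} on $F(b)$, which contradicts maximality.

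So $F$ is algebraically closed. Suppose that $z\in K\sm F$, and put $d=\inf_{a\in F}|z-a|>0$. For $a\in F$, let $\nu^a_t$ be the Gauss extension of $\nu_t$ to polynomials in $z'$ with centre $z+a'-a$ and radius $t|z-a|$. By \eqref{tame} these discs are nested. As $|z-a|\to d$, the $\nu_t^a$ decrease to a multiplicative seminorm $\nu_t$, and on polynomials of degree at most $e$ we have
\[(d/|z-a|)^e\,\nu_t^a\le\nu_t\le\nu_t^a.\]
These bounds survive tensor products, so (P2) passes to the limit.

By construction, \eqref{tame} holds for each $z-a$. Hence $\nu_t(z'-a')=|z-a|$ for $t<1$, and for $t=1$ by continuity. The elements $z-a$ and the constants generate $F(z)^\times$. So $\nu_t$ extends to $K\otimes F(z)$ and satisfies \eqref{tame}. Finally, $\nu_1^a$ is the tensor product of the absolute value of $K$ with the Gauss norm on $F[z]$ of centre $a$ and radius $|z-a|$. These Gauss norms converge, with the same bounds, to the absolute value of $F[z]$. So (P1) holds, again contradicting maximality. Thus $F=K$.
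\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
Let $X=\operatorname{Spec}A$ be an affine $K_0$-variety. For $x\in X_K^{\an}$, let $D_t(x)\in X_K^{\an}$ be the restriction of $x\otimes_K\nu_t$ to
\[A\otimes1\otimes K\subset A\otimes_{K_0}K\otimes_{K_0}K.\]
By (P2), $D$ is continuous. By (P1), $D_0$ is the identity and $D_1$ is the projection to $X^{\an}$ followed by $\sigma$. Each $\nu_t$ induces the given absolute value on the second factor, so $D$ is stationary on $\sigma(X^{\an})$.

The construction is functorial and moves along the fibres over $X^{\an}$. It therefore gives a functorial deformation retraction of $X_K^{\an}$ onto $\sigma(X^{\an})\cong X^{\an}$ for every $K_0$-variety $X$. Apply it to the models of $V'$ and $V$, and continue with the retractions over $K_0$ constructed in \S\ref{s:proof}.
\end{proof}

\section{Flat morphisms}

In this section $K$ is arbitrary. Fix $\varpi\in K$ with $0<|\varpi|<1$. Let $\trop\colon\Gm^{n,\an}\to\R_{>0}^n$ be the proper map given by the absolute values of the coordinates.

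\begin{lem}\label{monomial}
If $M\subset\Gm^{n,\an}$ is closed and $\trop(M)$ is a neighbourhood of $r$, then $\eta_r\in M$.
\end{lem}

\begin{proof}
For a non-zero Laurent polynomial $f$, consider the open condition $|f(y)|<|f(\eta_{\trop(y)})|$. It is inherited by non-zero multiples of $f$, and every non-monomial point satisfies it for some $f$. If $\eta_r\notin M$, then by properness a single $f$ works for all $y\in M$ over a neighbourhood of $r$. The inequality forces two terms of $f$ to have the same absolute value at $y$. This confines $\trop(y)$ to a nowhere dense set, a contradiction.
\end{proof}

\subsection{A family of curves with small loops}
Let $V=\PP^n$, let $x_1,\dots,x_n$ be affine coordinates, and let $o$ be the origin. Let $\mathcal R\subset K[x_1^{\pm1},x_2,\dots,x_n]$ be a finite set containing $0$ and $z=x_2/x_1$. Assume that the functions $g$ and $g+x_1^2$, for $g\in\mathcal R$, are pairwise distinct. Let $U\subset\A^n$ be the principal open set where $x_1\ne0$ and their values are pairwise distinct.

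Let $w$ be the coordinate on $\PP^1$. Let $D\subset V\times\PP^1$ be the reduced divisor formed by $\{w=\infty\}$ and the closures of the graphs of these functions. Over $U$ it is a disjoint union of sections. Because $z\in\mathcal R$, it contains $\{o\}\times\PP^1$.

Let $X$ be obtained by gluing two copies of $V\times\PP^1$ along $D$. It is the relative spectrum of $\OO\times_{\OO_D}\OO$, which as a module is $\OO\oplus\OO(-D)$. So $X$ is a projective variety, flat of relative dimension one over $V$. The fibre of $X^{\an}$ over $o$ is a single copy of $\PP^{1,\an}$.

Let $x\in U^{\an}$, and let $s\ne s'$ be two of the sections. The two copies of the arc from $s(x)$ to $s'(x)$ in the fibre over $x$ form a loop $\gamma(x;s,s')$.

\begin{lem}\label{loop}
Every loop freely homotopic to $\gamma(x;s,s')$ in $X_U^{\an}$ meets $s(U^{\an})$.
\end{lem}

\begin{proof}
Take four copies $A_0,A_1,B_0,B_1$ of $(U\times\PP^1)^{\an}$. Glue $A_i$ to $B_{1-i}$ along $s$, and to $B_i$ along the other sections. This gives a two-sheeted covering space of $X_U^{\an}$ which is trivial away from $s(U^{\an})$. Its monodromy along $\gamma(x;s,s')$ is non-trivial.
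\end{proof}

Let $X^\circ\subset X$ be an open set containing $X_U$ and $\{o\}\times\A^1$. Let $H'$ and $H$ be compatible homotopies of $X^{\circ,\an}$ and $V^{\an}$. Define
\[h_t(c)=w(H'_t(o,c))\in\PP^{1,\an}\qquad\text{for }c\in\A^{1,\an}.\]
The next lemma says that this one homotopy governs all the functions in $\mathcal R$.

\begin{lem}\label{limit}
Let $(t_j,v_j)\to(t,o)$, and suppose that the tracks of the $v_j$ lie in $U^{\an}$. If $g\in\mathcal R$ and $g(v_j)\to c\in\A^{1,\an}$, then $g(H_{t_j}(v_j))\to h_t(c)$.
\end{lem}

\begin{proof}
By Lemma \ref{loop}, there is a point $y_j$ of $\gamma(v_j;g,g+x_1^2)$ such that $H'_{t_j}(y_j)$ lies on the graph of $g$. We have $|(w-g)(y_j)|\le|x_1(v_j)|^2\to0$, so $w(y_j)\to c$. Thus $(o,c)$ is the only cluster point of $(y_j)$ in the compact space $X^{\an}$, and $y_j\to(o,c)$. It follows that $g(H_{t_j}(v_j))=w(H'_{t_j}(y_j))\to h_t(c)$.
\end{proof}

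\subsection{Proof of Theorem \ref{B}}
Take $n=2$ and
\[\mathcal R=\{0,\,1,\,x_1,\,x_2,\,z,\,\varpi z\},\qquad V'=X\sm\bigl((V\sm U)\times\{\infty\}\bigr).\]
The fibres of $V'$ are non-empty, and they are connected because the two sheets meet along $w=0$. Suppose that $H$ ends in a subspace $\Upsilon$ homeomorphic to a finite simplicial complex. Suppose also that $H$ lifts to $X^\circ=V'$, or that it is Zariski generalizing and lifts to $X^\circ=X$.

\emph{Step 1. $H$ preserves $U^{\an}$.} Only the first case needs proof. Suppose that the track of $x\in U^{\an}$ first leaves $U^{\an}$ at time $t_0$. By Lemma \ref{loop}, the loop $H'_t\gamma(x;\infty,0)$ meets $\{w=\infty\}$ for $t<t_0$, and by compactness also for $t=t_0$. But in $V'$ this locus lies over $U$, a contradiction.

\emph{Step 2. Fixed points.} For $c\in\A^{1,\an}$ and $r\ge0$, define $e(c,r)\in\A^{2,\an}$ by
\[\Bigl|\sum a_j(z)x_1^j\Bigr|=\max_j|a_j(c)|\,r^j.\]
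The map $e$ is continuous, it is injective for $r>0$, and $e(c,0)=o$. If $c\notin K$ and $r>0$, then $e(c,r)\in U^{\an}$. Apply Lemma \ref{limit} to these points as $r\to0$.

The constants give $h_t(0)=0$ and $h_t(1)=1$. The functions $x_1,x_2$ then give $H_t(o)=o$. The functions $z$ and $\varpi z$ give $h_t(\varpi c)=\varpi h_t(c)$, first for $c\notin K$ and then for all $c$ by density. Hence $h_1$ fixes $\varpi^i$ for every $i\in\mathbb Z$.

\emph{Step 3. $\Upsilon$ contains strips.} Let $a\ne b$ be powers of $\varpi$, and put $v=(z-a)/(z-b)$. Let $c_\rho$ be the point of the open arc $(a,b)$ at which $|v|=\rho$. In the coordinates $(v,x_1)$, the point $e(c_\rho,r)$ is the monomial point with radii $(\rho,r)$. Put
\[F(\rho,r)=(|v|,|x_1|)\bigl(H_1e(c_\rho,r)\bigr)\quad(r>0),\qquad F(\rho,0)=\bigl(|v(h_1(c_\rho))|,0\bigr).\]
By Lemma \ref{limit}, $F=(F_1,F_2)$ is continuous, with values in $[0,\infty]\times[0,\infty)$.

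Let $0<\alpha<\beta$. Since $h_1$ fixes $a$ and $b$, there is a rectangle $[\rho_0,\rho_1]\times[0,r_0]$ with $F_1<\alpha$ on its left side and $F_1>\beta$ on its right side. On its bottom $F_2=0$. On its top $F_2\ge r_1$ for some $r_1>0$, by Step 1. By the Poincar\'e--Miranda theorem, the image of the rectangle contains $[\alpha,\beta]\times[0,r_1]$.

The image of the rectangle under $H_1e$ is a compact subset of $\Upsilon\cap(U^{\an}\cup\{o\})$, so its trace on the torus with coordinates $(v,x_1)$ is closed. Lemma \ref{monomial} shows that $e(c_\rho,r)\in\Upsilon$ for $\alpha<\rho<\beta$ and $0<r<r_1$.

\emph{Step 4. The contradiction.} The arcs joining $\varpi^{i-1}$, $\varpi^i$ and $\varpi^{i+1}$ form a tripod whose centre is the monomial point $\zeta_i$ of radius $|\varpi|^i$. By Step 3, $\Upsilon$ contains $e(Y_i\times[0,r_i])$ for a smaller tripod $Y_i$ with centre $\zeta_i$ and some $r_i>0$.

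The topological dimension of $V^{\an}$ is at most $2$ \cite[Theorem 3.2.6]{Ber90}, so $\dim\Upsilon\le2$. By invariance of domain, the product of a tripod and an interval does not embed in the plane. Hence the arcs $e(\{\zeta_i\}\times[0,r_i])$ lie in the $1$-skeleton of $\Upsilon$. These infinitely many arcs have the common end point $o$ and are otherwise disjoint. This is impossible in a finite graph.\qed

\subsection{Proof of Theorem \ref{C}}
Take $n=3$, put $y=x_3/x_1$, and let
\[\mathcal R=\{0,\,z,\,y,\,z+y,\,z^p,\,\varpi z\}.\]
Let $W$ be two copies of $\PP^3$ glued along the four coordinate planes. Then $V'=X\sqcup W$ is projective, and flat and surjective over $V$. Suppose that Statement 1 holds for it, with retractions $H',H$ and images $\Upsilon',\Upsilon$.

\emph{Step 1. $H$ fixes the monomial points.} The normalized absolute values of the homogeneous coordinates map $W^{\an}$ to the double of a $3$-simplex, which is a sphere. The monomial points provide a section. A self-map of a sphere homotopic to the identity is surjective, so $\Upsilon'\cap W^{\an}$ maps onto this sphere. By Lemma \ref{monomial}, $\Upsilon\supset\phi(\Upsilon')$ contains every monomial point of $\Gm^{3,\an}$.

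\emph{Step 2. Relations.} Compose with $H$ the normalized absolute values of the homogeneous coordinates and of an equation of $V\sm U$. By the Stone--Weierstrass theorem, there is a countable algebraically closed subfield $K_0\subset K$, containing $\varpi$, such that these continuous functions of $(t,x)$ depend only on $t$ and the restriction of $x$ to polynomials over $K_0$.

Call $a\in K$ \emph{good} if $a=cu$ with $c\in K_0^\times$ and $u$ a unit whose residue is transcendental over the residue field of $K_0$. Call a pair of good elements good if the two residues are algebraically independent over that field. Since the residue field of $K$ is uncountable, every good element belongs to a good pair.

Let $(a,b)$ be a good pair. Let $v_r$ be the point of the line $z=a$, $y=b$ at which $x_1$ has the Gauss norm of radius $r>0$. Over $K_0$ it agrees with a monomial point. By Step 1, its track lies in $U^{\an}$ and satisfies $|z|=|a|$ and $|y|=|b|$. Let $q\in\A^{2,\an}$ be a cluster point of $(z,y)(H_t(v_r))$ as $r\to0$. By Lemma \ref{limit}, $g(q)=h_t(g(a,b))$ for all $g\in\mathcal R$.

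Let $\delta_t(a)$ be the value of $|w-a|$ at $h_t(a)$. For good $a$ it is continuous in $t$, and $\delta_0(a)=0$. We have shown that $\delta_t(g(a,b))$ is the value of $|g-g(a,b)|$ at $q$. Writing $\epsilon_t(a)=\delta_t(a)/|a|$, we obtain
\begin{equation}\label{rel}
\epsilon_t(a)\le1,\qquad\epsilon_t(\varpi a)=\epsilon_t(a),\qquad\epsilon_t(a^p)\le\max\bigl(\epsilon_t(a)^p,\,|p|\epsilon_t(a)\bigr)
\end{equation}
for good $a$. For good pairs we obtain
\begin{equation}\label{sum}
\delta_t(a)>\delta_t(b)\ \Longrightarrow\ \delta_t(a+b)=\delta_t(a).
\end{equation}

\emph{Step 3. The first time of motion.} The space $w(\Upsilon'\cap X^{\an})$ is separable, so it meets only countably many residue discs. Hence $\delta_1(u)>0$ for some good unit $u$. Let $\tau$ be the infimum of the $t$ such that $\delta_t(u)>0$ for some good unit $u$. It can only increase when $K_0$ is enlarged. Replacing $K_0$ by a countable union of enlargements, we may assume that no further countable enlargement changes $\tau$. By continuity, $\delta_\tau(u)=0$ for every good unit $u$.

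\emph{Step 4. The contradiction.} Put $r_j=|\varpi|^{1-p^{-j}}$. This sequence decreases from $r_0=1$ to $|\varpi|$. Let $b_0$ be a good unit. We construct good elements $b_j$, any two of which form a good pair, and times $t_j\to\tau$. Writing $s_j=b_0+\dots+b_j$, we require for $j\ge1$ that
\[|b_j|=r_j,\qquad\delta_{t_j}(b_j)>r_{j+1},\qquad\delta_{t_j}(s_{j-1})<|\varpi|.\]

As $s_{j-1}$ is a good unit, the last inequality holds for all times close to $\tau$. By Step 3, among these there are $t_j\in(\tau,\tau+1/j)$ and a unit $u$ with $\delta_{t_j}(u)>0$ whose residue is transcendental over the residue field of $K_0(b_0,\dots,b_{j-1})$. Let $b_j$ be a $p^N$-th root of $\varpi^{p^N-p^{N-j}}u$. Then $|b_j|=r_j$. By \eqref{rel}, $\epsilon_{t_j}(b_j)\to1$ as $N\to\infty$, so a large $N$ will do.

Since $K$ is spherically complete, there is $s\in K$ with $|s-s_j|\le r_{j+1}$ for all $j$. It is a good unit. Put $d_j=s-s_{j-1}$, so that $d_j=b_j+d_{j+1}$ and $|d_{j+1}|=r_{j+1}$. The pairs $(b_j,d_{j+1})$ and $(d_j,s_{j-1})$ are good, and $\delta_{t_j}(d_{j+1})\le r_{j+1}$ by \eqref{rel}. Two applications of \eqref{sum} give
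\[\delta_{t_j}(s)=\delta_{t_j}(d_j)=\delta_{t_j}(b_j)>|\varpi|.\]
Letting $j\to\infty$ contradicts $\delta_\tau(s)=0$.\qed

\end{document}
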